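\documentclass[pra,aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\swap}{(q\leftrightarrow r)}

\begin{document}

\title{Single-Shot Stability of Quantum Dark Solitons in Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove lower bounds on the lifetime of dark solitons under exact evolution
with the one-dimensional Bose-Hubbard Hamiltonian. We work in the
weak-coupling limit in which the number of sites $M$ grows while the system
spans a fixed number of soliton widths. The filling $\nu=N/M$ may stay at or
below unity. For a box and for a ring we construct a family of operators that
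are conserved at low energy up to an error of order
$1/N+1/M^2+J|t|/\hbar M^4$. It follows that, for any initial condensate and
for $t\ll\hbar J/(\nu U)^2$, a single image shows a field with the initial
inverse-scattering spectrum, with probability tending to one. In this sense
solitons do not decay and their collisions are elastic. At unit filling the
window contains $o(N^2)$ sound-crossing times, far more than the $\sqrt N$
expected to blur the mean density. On a ring, a black soliton survives for
every time subexponential in $N$ at any fixed filling, and for all times when
$1/\nu$ is an integer.
\end{abstract}

\maketitle

\section{Introduction}

A dark soliton is a density notch that travels through a repulsive
Bose-Einstein condensate without spreading and leaves a collision with its
depth and speed intact. In the Gross-Pitaevskii equation (GP) these properties
come from integrability: solitons are encoded in the spectrum of a linear
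scattering problem, and that spectrum is conserved~\cite{Tsuzuki,ZS}. Atoms in
an optical lattice are governed instead by the Bose-Hubbard Hamiltonian (BHH),
which is neither classical nor integrable~\cite{Choy}. For how long does a
soliton remain a soliton there?

Mishmash, Danshita, Clark, and Carr~\cite{MDCC,MC} simulated the BHH in a box
near unit filling. They found that the notch fills in, both in the mean
density and in the pair correlation function, and that colliding notches
appear to stick. They concluded that solitons decay in individual runs and
collide inelastically. Dziarmaga, Deuar, and Sacha~\cite{Comment} objected
that an intact soliton at a random position also fills in these averages, and
truncated Wigner simulations support this~\cite{MR}. Delande and
Sacha~\cite{DS} then simulated complete measurements of 180 atoms and found a
dark notch in single images up to a time $25\hbar$ over the chemical
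potential. They left two problems open: the fate of the soliton at long times,
and the elasticity of collisions.

Later work has treated the lattice semiclassically~\cite{Ozaki}, or has relied
on the Bethe ansatz for the integrable continuum
gas~\cite{Syrwid,Brand,Recent}. General rigorous mean-field
estimates~\cite{MeanField} have errors that grow exponentially in time, so for
$N$ atoms they stop after about $\ln N$ sound-crossing times. The position of
a free soliton becomes uncertain only after about $\sqrt N$ such
times~\cite{Dziarmaga}. To our knowledge, no theorem for the BHH reaches the
times at which the question arises.

In this article we address both problems in the limit of weak coupling, using
the exact many-body evolution. We prove that the whole scattering spectrum is
conserved in single runs for $t\ll\hbar J/(\nu U)^2$, where $J$ is the
hopping, $U$ the interaction, and $\nu$ the filling. At unit filling this is
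$o(N^2)$ sound-crossing times. The result holds in a box, for any number of
solitons, and for density- and phase-engineered states together with the sound
they emit. For one black soliton on a ring we reach much longer times, and all
times at $\nu=1,\frac12,\frac13,\dots$. The statements about single runs are
asymptotic, and Sec.~\ref{sec:end} discusses their range.

Our method borrows the transfer matrix of a different model, the quantum
Ablowitz-Ladik or $q$-boson chain~\cite{AL,qboson}, which stays integrable
with open ends~\cite{Sklyanin,Open}. We quantize it with ordinary bosons in
normal order, as is done for the continuum gas~\cite{KBI}. The closeness of
the classical Ablowitz-Ladik lattice to the mean-field BHH is
known~\cite{Close}, as is the use of the charges of a nearby integrable model,
possibly corrected, as approximate invariants~\cite{Adiabatic}. The new step
is an operator bound for the BHH that is uniform in the particle number.

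In Sec.~\ref{sec:model} we define the model and the limit, and in
Sec.~\ref{sec:measures} the quantities that describe a single run.
Section~\ref{sec:transfer} constructs the almost conserved operators.
Section~\ref{sec:solitons} applies them to standing and colliding solitons,
Sec.~\ref{sec:ring} treats the ring at longer times, and Sec.~\ref{sec:end}
concludes.

\section{Models and Methods}\label{sec:model}

We consider $N$ bosons on $M$ sites and set $\hbar=J=1$. Up to an additive
constant the BHH is
\begin{equation}
H=K+V,\qquad K=\sum_j\nabla b_j^\dagger\,\nabla b_j,\qquad
V=\epsilon\sum_{j=1}^M b_j^\dagger b_j^\dagger b_jb_j,\qquad \epsilon=\frac U2,
\end{equation}
with $\nabla b_j=b_{j+1}-b_j$. In the \emph{box}, $b_0=b_{M+1}=0$ and the sum
in $K$ runs over $0\le j\le M$. On the \emph{ring}, indices are taken modulo
$M$. The one-body matrix of $K$ is $(hf)_j=2f_j-f_{j+1}-f_{j-1}$.

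Throughout, $M$ is large and
\begin{equation}
\ell^2\equiv\epsilon NM=\tfrac12\nu UM^2\ \text{ is fixed},\qquad
\nu=N/M\ge\nu_0>0 .
\label{limit}
\end{equation}
In particular $\epsilon=O(M^{-2})$. We write $\cH,\cK,\cV$ for $H,K,V$
multiplied by $M^2/N$, and $\Pi_E$ for the projector onto $N$-particle states
with $\cH\le E$. The letter $C$ denotes constants independent of $M$, $N$, and
$t$.

A condensate with amplitudes $\sqrt\nu\,u(j/M)$, where $\int_0^1|u|^2=1$, has
$\langle\cH\rangle$ close to
\begin{equation}
\cE(u)=\int_0^1\big(|u'|^2+\ell^2|u|^4\big)\,dx .
\end{equation}
The corresponding GP equation is $i\partial_\tau u=-u''+2\ell^2|u|^2u$ with
$\tau=t/M^2$. Its black soliton on the line is $\tanh\ell x$, so $\ell$ is the
system length in soliton widths. Sound crosses the system in a time $t$ of
order $M^2$.

We need two elementary tools. The first is the discrete Sobolev inequality
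$|f_i|^2\le M^{-1}\|f\|^2+2\|f\|\|\nabla f\|$. For every $\eta>0$ it gives the
one-body bound
\begin{equation}
|i\rangle\langle i|\le M^{-1}\big(1+\eta^{-1}+\eta M^2h\big).
\label{sob}
\end{equation}
The second is normal ordering. For a polynomial $G$ in commuting variables
$q_j,r_j$, let $\hat G$ be the operator obtained by substituting
$\hat q_j=\sqrt\epsilon\,b_j$ and $\hat r_j=\sqrt\epsilon\,b_j^\dagger$, with
every $\hat r$ to the left. By Wick's theorem, $[\hat G,H]$ is the operator
associated with $(D+W)G$, where
\begin{equation}
D=\sum_j(hq)_j\partial_{q_j}-\swap,\qquad
W=\sum_j\big(2r_jq_j^2\partial_{q_j}+\epsilon q_j^2\partial_{q_j}^2\big)-\swap .
\label{DW}
\end{equation}
Here $\swap$ is the preceding differential operator with $q$ and $r$
interchanged.

\section{Measures}\label{sec:measures}

We identify site $j$ with the normalized indicator function of
$((j-1)/M,j/M]$. The $s$-body density matrices $\gamma_s$, normalized to unit
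trace, then act on $L^2(0,1)^{\otimes s}$ for every $M$. We use the quantum de
Finetti theorem in the following form~\cite{LNR}. If $N\to\infty$ and
$\gamma_1$ converges in trace norm, then along a subsequence
\begin{equation}
\gamma_s\to\int|u\rangle\langle u|^{\otimes s}\,d\mu(u)
\quad\text{in trace norm for all }s,
\label{dF}
\end{equation}
where $\mu$ is a probability measure on normalized functions. We call $\mu$ a
\emph{limit measure}.

\begin{lemma}\label{lem:dF}
Every sequence of states with bounded $\langle\cH\rangle$ has a subsequence
with a limit measure $\mu$. This measure is carried by $H^1$ functions obeying
the boundary conditions, and $\int\cE\,d\mu\le\liminf\langle\cH\rangle$ along
the subsequence.
\end{lemma}

\begin{proof}
The eigenvectors of $M^2h$ are sampled sines or plane waves. They converge,
with their eigenvalues, to those of $-\partial_x^2$, and the eigenvalues grow
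quadratically in the mode number uniformly in $M$. So a bound on
$\langle\cK\rangle$ makes $\gamma_1$ precompact in trace norm. Keeping
finitely many modes and then letting their number grow gives the boundary
conditions and the kinetic part of the inequality.

For the interaction, divide $(0,1]$ into $m$ equal cells $I$, containing $M_I$
sites and $n_I$ atoms. For $i,j$ in the same cell,
$\|(b_i-b_j)b_j\Psi\|^2\le(M/m)\langle b_j\Psi,Kb_j\Psi\rangle$. Averaging
over $i$, summing over $j$, and using the triangle inequality,
\[
\langle\cV\rangle^{1/2}\ge
\ell\Big[\sum_I\frac{M}{M_I}\frac{\langle n_I(n_I-1)\rangle}{N^2}\Big]^{1/2}
-\ell\Big[\frac{\langle\cK\rangle}{m}\Big]^{1/2}.
\]
The first bracket tends to $\int m\sum_I(\int_I|u|^2)^2\,d\mu$. Now let
$m\to\infty$ and use Fatou's lemma.
\end{proof}

Let $A$ be a bounded $s$-body operator, and let $A_N$ be $N^{-s}$ times its
sum over all ordered $s$-tuples of distinct atoms. In a product of such
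operators, the terms with a repeated atom contribute $O(1/N)$. By
Eq.~(\ref{dF}), the joint moments of the $A_N$ therefore converge to those of
the random variables $\langle u^{\otimes s},Au^{\otimes s}\rangle$. In this
sense each run draws one field $u$ from $\mu$.

We say that the gas is \emph{confined to a set $\mathcal I$ up to time $t_*$}
if, for every choice of times $|t|\le t_*$, every limit measure of
$\Psi(t)=e^{-iHt}\Psi(0)$ is carried by $\mathcal I$. Both $t$ and $t_*$ may
depend on $M$. Confinement is a statement about single images: for every
number of cells $m$ and every $\eta>0$, it implies
\begin{equation}
\sup_{|t|\le t_*}\mathrm{Prob}\Big[\inf_{u\in\mathcal I}\max_I
\Big|\frac{n_I}{N}-\int_I|u|^2\Big|\ge\eta\Big]\to0 .
\label{shot}
\end{equation}
Indeed, if Eq.~(\ref{shot}) failed we could choose times that violate it and
pass to a limit measure. The bounded variables $n_I/N$ converge jointly in law
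to $\int_I|u|^2$, which gives a contradiction. The cells may be any fixed
fraction of a soliton width.

An initial state is \emph{condensed into $u_0$} if $\langle\cH\rangle$ is
bounded and $\gamma_1\to|u_0\rangle\langle u_0|$. Product states of smooth
profiles qualify. So do states made by the engineering protocol of
Ref.~\cite{MDCC}, with beams whose widths scale with the soliton. Take the
ground state of $H+M^{-2}\sum_jv(j/M)n_j$ with $v$ continuous. By
Lemma~\ref{lem:dF} and comparison with product states, it is condensed into
the minimizer $u_v$ of $\cE+\int v|u|^2$, which is unique up to a phase. Then
apply $\exp[i\sum_j\theta(j/M)n_j]$ with $e^{i\theta}$ Lipschitz on the box or
ring. This keeps $\langle\cH\rangle$ bounded and gives $u_0=e^{i\theta}u_v$.

Finally, we measure the soliton content of $u$ by its \emph{discriminant}
$\Delta(\lambda;u)$. This is the trace of the monodromy matrix, over one
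period, of the Zakharov-Shabat problem
\begin{equation}
\phi'=\begin{pmatrix}i\lambda&\ell u\\ \ell\bar u&-i\lambda\end{pmatrix}\phi .
\label{ZSeq}
\end{equation}
In the box, $u$ is first extended to an odd function of period 2. The
intervals of real $\lambda$ with $|\Delta|>2$ are the open gaps. In a long
system each soliton produces a narrow band in the spectral gap of the
background, at a position that fixes its depth and speed, while sound opens
further gaps. We denote by $\Iso(u_0)$ the set of fields with the same
discriminant as $u_0$.

\section{Almost Conserved Transfer Matrix}\label{sec:transfer}

Fix a real $\lambda$ and put $z=e^{i\lambda/M}$, $\kappa=1-\epsilon$, and
\begin{equation}
L_j=\begin{pmatrix}z&q_j\\ r_j&z^{-1}\end{pmatrix},\qquad
\tilde L_j=\begin{pmatrix}z&-q_j\\ -r_j&z^{-1}\end{pmatrix}.
\end{equation}
On the ring we define $F=\tr(L_M\cdots L_1)$. In the box we start from
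$S_0=\mathrm{diag}(z,(\kappa z)^{-1})$ and define
\begin{equation}
S_j=L_jS_{j-1}\tilde L_j-\epsilon(1-r_jq_j)\,\sigma_+S_{j-1}\sigma_-,\qquad
F=z(S_M)_{11}+\kappa z^{-1}(S_M)_{22},
\label{box}
\end{equation}
where $\sigma_+S\sigma_-=\mathrm{diag}(S_{22},0)$. In both cases each monomial
of $F$ has as many factors $q$ as $r$, so $\hat F$ conserves the particle
number.

\begin{theorem}\label{thm:F}
In the box and on the ring, for all $t$,
\begin{equation}
\big\|\big(e^{iHt}\hat Fe^{-iHt}-\hat F\big)\Pi_E\big\|
\le C\Big(\frac1N+\frac1{M^2}+\frac{|t|}{M^4}\Big),
\label{main}
\end{equation}
where $C$ depends only on $\ell$, $\nu_0$, $\lambda$, and $E$.
\end{theorem}

A typical observable changes by order one in a time $M^2$, so $\hat F$ is
slower by a factor $M^2$. The proof rests on an exact identity and a
power-counting rule, which we establish first.

\begin{lemma}\label{lem:alg}
With $s_j=q_{j+1}+q_{j-1}$, we have $(D+W_0)F=0$, where
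\begin{equation}
W_0=\sum_j\Big[r_jq_js_j\partial_{q_j}
+\frac\epsilon2(1-r_jq_j)q_js_j\partial_{q_j}^2\Big]-\swap .
\end{equation}
\end{lemma}

\begin{proof}
This expresses the known integrability of the $q$-boson
chain~\cite{qboson,Open}. We verify it directly in our conventions. Let
$Q_j,R_j$ commute at different sites and obey
\begin{equation}
1-Q_jR_j=\kappa(1-R_jQ_j).
\label{qrel}
\end{equation}
The ordered monomials $R^aQ^b$ form a basis of this algebra, so every element
has a unique ordered symbol, a polynomial in $r$ and $q$. Let
$H_0=-\epsilon^{-1}\sum_j(R_jQ_{j+1}+R_{j+1}Q_j)$.

Equation~(\ref{qrel}) gives
$[R^aQ^b,R]=(1-\kappa^b)(R^aQ^{b-1}-R^{a+1}Q^b)$. On symbols of degree at most
two per site, $\epsilon^{-1}[\,\cdot\,,R_j]$ thus acts as
$(1-r_jq_j)(\partial_{q_j}-\frac\epsilon2q_j\partial^2_{q_j})$. The same holds
for $\epsilon^{-1}[Q_j,\cdot\,]$ with $q$ and $r$ interchanged. The expression
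$[A,R_jQ_k]=[A,R_j]Q_k+R_j[A,Q_k]$ needs no further ordering. Hence
$[\,\cdot\,,H_0]$ acts on such symbols as
$D+W_0-2\sum_j(q_j\partial_{q_j}-r_j\partial_{r_j})$. The last sum annihilates
$F$, so we must show that the element with symbol $F$ commutes with $H_0$.

In the rest of this proof $L_j$ and $\tilde L_j$ have entries $Q_j,R_j$. We
have $[Q_j,H_0]=-(1-R_jQ_j)(Q_{j+1}+Q_{j-1})$ and
$[R_j,H_0]=(1-R_jQ_j)(R_{j+1}+R_{j-1})$. Multiplying out and using
Eq.~(\ref{qrel}), one finds
\begin{equation}
[L_j,H_0]=\Gamma_{j+1}L_j-L_j\Gamma_j,\qquad
\Gamma_j=\begin{pmatrix}
-z^2+Q_jR_{j-1}&-zQ_j+Q_{j-1}/(\kappa z)\\
-zR_{j-1}+R_j/(\kappa z)&(z^{-2}-R_jQ_{j-1})/\kappa
\end{pmatrix}.
\label{zc}
\end{equation}
On the ring, $F$ has degree at most one per site, so only first derivatives
act on it. They define a derivation for which Eq.~(\ref{zc}) holds with
$\kappa=1$ and commuting entries. The sum over sites telescopes under the
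trace, which proves this case.

In the box, $\Gamma_1=ZL_1$ and $\Gamma_{M+1}=L_MZ$ with
$Z=\mathrm{diag}(-z,(\kappa z)^{-1})$. For $T=L_M\cdots L_1$ and
$\tilde T=\tilde L_1\cdots\tilde L_M$ we obtain
\[
[T,H_0]=L_MZT-TZL_1,\qquad
[\tilde T,H_0]=\tilde L_1Z\tilde T-\tilde TZ\tilde L_M .
\]
The second identity follows from the first by reflecting the chain and
changing the signs of all $Q,R$. Since $ZL_1S_0=S_0\tilde L_1Z$, the matrix
$S=TS_0\tilde T$ obeys $[S,H_0]=L_MZS-SZ\tilde L_M$. With $Q=Q_M$ and $R=R_M$,
its diagonal entries are
\[
[S_{11},H_0]=(QS_{21}+S_{12}R)/(\kappa z),\qquad
[S_{22},H_0]=-z(RS_{12}+S_{21}Q).
\]
Write $S=L_MS'\tilde L_M$ and $y=zS'_{11}-S'_{22}/z$. The entries of $S'$
commute with $Q$ and $R$, and
$S_{12}=S'_{12}-Qy-Q^2S'_{21}$, $S_{21}=S'_{21}+Ry-R^2S'_{12}$. Therefore
\begin{align*}
QS_{21}+S_{12}R&=Q(1-QR)S'_{21}+(1-QR)R\,S'_{12},\\
RS_{12}+S_{21}Q&=(1-RQ)Q\,S'_{21}+R(1-RQ)S'_{12}.
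\end{align*}
By two uses of Eq.~(\ref{qrel}), the first line is $\kappa^2$ times the
second. So $zS_{11}+\kappa z^{-1}S_{22}$ commutes with $H_0$. Finally, the
only unordered product in $L_MS'\tilde L_M$ is $-QRS'_{22}$ in the upper left
entry, and $QR=RQ+\epsilon(1-RQ)$. The same holds at each site, so the symbol
of $S$ is given by the recursion~(\ref{box}).
\end{proof}

We turn to the power counting. Call a polynomial $G$ \emph{tame} if all its
derivatives of order $k$ at the origin are bounded by $C^{k+1}$, and $\hat G$
changes the particle number by a bounded amount. Derivatives and products of
tame polynomials are tame. In both geometries $F$ is a bounded linear
combination of entries of a product $\Omega_M\cdots\Omega_1$ of $2\times2$ or
$4\times4$ matrices. Each $\Omega_j$ is the same polynomial in $q_j,r_j$, with
degree at most two, bounded coefficients, and constant term $1+O(1/M)$. Thus
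$F$ and the entries of all partial products are tame.

Give weight 1 to each $q_j$, $r_j$, and $M^{-1}$, and weight 2 to $\epsilon$.
A \emph{term of weight $w$} is a tame polynomial multiplied by a bounded
number of these factors, with total weight at least $w$.

\begin{lemma}\label{lem:count}
If $G$ is tame, then $\|\hat G\|\le C$ on states with at most $N$ atoms. If $Y$
is a term of weight $w$ and $\Psi$ is a unit vector in the range of $\Pi_E$,
then
\begin{equation}
\|\hat Y\Psi\|+\|\hat Y^\dagger\Psi\|\le CM^{-w},\qquad
\sum_j\|\nabla\hat q_j\Psi\|^2\le CM^{-3},\qquad
\sum_j\max_i\|\hat q_i\nabla\hat q_j\Psi\|^2\le CM^{-5}.
\label{count}
\end{equation}
\end{lemma}

\begin{proof}
We use multi-indices $a,b$. For a unit vector $\Phi$ with at most $2N$ atoms,
$\sum_{|b|=s}(s!/b!)\|\hat q^b\Phi\|^2\le(2\epsilon N)^s$. Since
$\sum_{|b|=s}s!/b!=M^s$, the Cauchy-Schwarz inequality gives
\begin{equation}
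\sum_{|b|=s}\frac{\|\hat q^b\Phi\|}{b!}\le\frac{(2\ell^2)^{s/2}}{s!}.
\label{series}
\end{equation}
The first claim follows from
$|\langle\Phi',\hat G\Phi\rangle|\le\sum_{a,b}C^{|a|+|b|+1}
\|\hat q^a\Phi'\|\|\hat q^b\Phi\|/(a!\,b!)$.

In the occupation basis, $\cK$ has nonpositive off-diagonal entries and $\cV$
is diagonal and nonnegative. By the Trotter formula,
$0\le\hat q^be^{-\cH}\le\hat q^be^{-\cK}$ entry by entry. Applying
Eq.~(\ref{sob}) with $\eta=1$ to $|b|$ distinct atoms gives
$\hat r^b\hat q^b\le[\epsilon\nu(2+\cK)]^{|b|}$, and
$\epsilon\nu=\ell^2/M^2$. Hence
\begin{equation}
\|\hat q^b\Pi_E\|\le e^E\|\hat q^be^{-\cK}\|\le CM^{-|b|}.
\label{local}
\end{equation}
To bound $\|\hat r^a\hat G\hat q^b\Psi\|$, normal order $\hat q^a\hat r^a$ to
get $\|\hat r^a\chi\|\le C\sum_{a'\le a}\epsilon^{|a-a'|/2}\|\hat q^{a'}\chi\|$.
Then move $\hat q^{a'}$ through $\hat G$ with
$[\hat q_j,\hat G]=\epsilon\widehat{\partial_{r_j}G}$. As
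$\epsilon\le CM^{-2}$, Eq.~(\ref{local}) bounds every resulting term by
$CM^{-|a|-|b|}$. The adjoint has the same form, so the first inequality in
Eq.~(\ref{count}) holds.

The second inequality is $\epsilon\langle K\rangle\le\epsilon EN/M^2$. For the
third, the first gives $\|V\Psi\|\le C\epsilon^{-1}M^{-3}$, and so
$\|K\Psi\|\le CN/M^2$. Apply Eq.~(\ref{sob}) to $\nabla\hat q_j\Psi$ and use
$\sum_j\nabla b_j^\dagger K\nabla b_j\le K^2$. The sum is then at most
$\epsilon^2M^{-1}(2N\langle K\rangle+M^2\langle K^2\rangle)\le CM^{-5}$.
\end{proof}

By Lemma~\ref{lem:count} and the Cauchy-Schwarz inequality, each of the
following has matrix elements $O(M^{-4})$ between unit vectors in the range of
$\Pi_E$:
\begin{enumerate}
\item[(i)] a sum of $O(M)$ terms of weight 5, or of $O(M^2)$ terms of weight 6;
\item[(ii)] a sum over $j$ of $\nabla q_j$ or $\nabla r_j$ times a term of
weight 3;
\item[(iii)] a sum over $j$ of $\nabla r_j\,\nabla q_j\,q_{i(j)}G_j$ with $G_j$
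tame, or the same with $q$ and $r$ interchanged.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
By Lemma~\ref{lem:alg}, the symbol of $[\hat F,H]$ is
\begin{equation}
(D+W)F=(W-W_0)F=\Big[\sum_jr_jq_j(hq)_j\partial_{q_j}-\swap\Big]F+\cR_1,
\label{comm}
\end{equation}
where
\[
\cR_1=\frac\epsilon2\Big[\sum_j\big(q_j(hq)_j+r_jq_j^2s_j\big)
\partial_{q_j}^2-\swap\Big]F .
\]
Since $(hq)_j=\nabla q_{j-1}-\nabla q_j$, the remainder $\cR_1$ consists of
terms of types (ii) and (i).

The first term in Eq.~(\ref{comm}) needs more care. Summing it by parts would
produce $(\nabla q_j)^2$, which annihilates two fast atoms at one point and is
not controlled by Lemma~\ref{lem:count}. We remove it by correcting $F$. Let
$X=\sum_jr_jq_j(q_j\partial_{q_j}+r_j\partial_{r_j})$. Evaluating the vector
field $[D,X]$ on $q_j$ and $r_j$ gives
\[
[D,X]=\sum_j\big[2r_jq_j(hq)_j-(hr)_jq_j^2-(h(rq^2))_j\big]\partial_{q_j}-\swap .
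\]
On the other hand, $DF=-W_0F$ implies $[D,X]F=(D+W)XF+(XW_0-WX)F$. Inserting
both in Eq.~(\ref{comm}),
\begin{equation}
(D+W)\big(F-\tfrac12XF\big)=\cR_1+\cR_2+\cR_3,
\label{corrected}
\end{equation}
with
\[
\cR_2=\tfrac12(XW_0-WX)F,\qquad
\cR_3=\tfrac12\Big[\sum_j\big((hr)_jq_j^2+(h(rq^2))_j\big)\partial_{q_j}-\swap\Big]F .
\]

In $X$, $W$, and $W_0$, first derivatives have local coefficients of weight 3
and second derivatives have local coefficients of weight 4. The terms of
$\cR_2$ in which all derivatives act on $F$ form double sums of weight 6. If
one or two derivatives act on a coefficient, a single sum remains, of weight
$3+3-1$ or $4+3-2$. So $\cR_2$ is of type (i).

For $\cR_3$ put $f_j=\partial_{q_j}F$. On a bond between two sites,
$\nabla f_j$ is obtained by replacing $\Omega_{j+1}\Omega_j$ in $F$ with
$(\partial_{q_{j+1}}\Omega_{j+1})\Omega_j-\Omega_{j+1}(\partial_{q_j}\Omega_j)$.
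For the closing bond of the ring we first rotate the trace. The constant term
of this matrix is $O(1/M)$, so $\nabla f_j$ is a bounded sum of terms of weight
1. Summation by parts turns the first half of $2\cR_3$ into
\[
\sum_j\big[\nabla r_j\,\nabla(q^2f)_j+\nabla(rq^2)_j\,\nabla f_j\big],
\]
where $f_0=f_{M+1}=0$ in the box. We have
\[
\nabla(q^2f)_j=(q_j+q_{j+1})f_{j+1}\nabla q_j+q_j^2\nabla f_j,\qquad
\nabla(rq^2)_j=q_{j+1}^2\nabla r_j+r_j(q_j+q_{j+1})\nabla q_j ,
\]
so the bonds between sites give terms of types (iii) and (ii). The wall bond
$j=0$ gives $2r_1q_1^2f_1=2\nabla r_0\nabla q_0\,q_1f_1$, which is of type
(iii), and likewise at the other wall. The half with $q$ and $r$ interchanged
is treated in the same way.

The right side of Eq.~(\ref{corrected}) thus has low-energy matrix elements
$O(M^{-4})$. Also $\|\widehat{XF}\,\Pi_E\|\le CM^{-2}$, because $XF$ is a
single sum of weight 3. Using these bounds at energy $E+1$ and integrating in
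time,
\[
\big\|\Pi_{E+1}\big(e^{iHt}\hat Fe^{-iHt}-\hat F\big)\Pi_E\big\|
\le C\big(M^{-2}+|t|M^{-4}\big).
\]
It remains to bound $A=(1-\Pi_{E+1})\hat F\Pi_E$. Equation~(\ref{comm}) is a
single sum of weight 3, so $\|[H,A]\|\le CM^{-2}$. The two spectral subspaces
are separated by a gap $N/M^2$ in $H$. Therefore
$A=\int_0^\infty e^{-\beta H}[H,A]e^{\beta H}d\beta$ has norm at most $C/N$.
\end{proof}

\section{Quantum Evolution of Engineered Solitons}\label{sec:solitons}

We now translate Theorem~\ref{thm:F} into a statement about single runs.

\begin{theorem}\label{thm:iso}
In the box or on the ring, let $\Psi(0)$ be condensed into $u_0$, and let
$t_*/M^4\to0$. Then the gas is confined to $\Iso(u_0)$ up to time $t_*$.
\end{theorem}

\begin{proof}
Let $F_s$ be the part of $F$ of degree $s$ in both $q$ and $r$. By
Eq.~(\ref{series}), $\|\hat F_s\|\le C^{2s+1}/s!^2$. Moreover $\hat F_s=A_N$
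in the notation of Sec.~\ref{sec:measures}, where $A$ is the integral operator
on $L^2(0,1)^{\otimes s}$ with the bounded step kernel
\[
\frac{\ell^{2s}}{s!^2}\,
\partial_{r_{j_1}}\cdots\partial_{r_{j_s}}
\partial_{q_{k_1}}\cdots\partial_{q_{k_s}}F\big|_{q=r=0}.
\]
At distinct sites this derivative is built from factors $\sigma_\pm$ separated
by powers of $\mathrm{diag}(z,z^{-1})$. The terms containing $\epsilon$ in
Eq.~(\ref{box}) change it only by $O(M\epsilon)=O(1/N)$. The kernel therefore
converges almost everywhere to the corresponding kernel in the Dyson series of
$\Delta(\lambda;u)$. In the box, the factors $\tilde L_j$ supply the odd
extension of $u$. By dominated convergence, $A$ converges in Hilbert-Schmidt
norm. For any sequence of states with limit measure $\mu$ and any constant
$c$, we conclude that
\begin{equation}
\|(\hat F-c)\Psi\|^2\to\int|\Delta(\lambda;u)-c|^2\,d\mu(u).
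\label{var}
\end{equation}

Take $c=\Delta(\lambda;u_0)$. Splitting $\Psi(0)$ with $\Pi_E$ gives
\[
\|(\hat F-c)\Psi(t)\|\le\|(\hat F-c)\Psi(0)\|
+\big\|\big(e^{iHt}\hat Fe^{-iHt}-\hat F\big)\Pi_E\big\|
+2\|\hat F\|\sqrt{\langle\cH\rangle/E}.
\]
The first term tends to zero by Eq.~(\ref{var}), since the initial limit
measure is carried by the fields $e^{i\theta}u_0$. The second tends to zero for
$|t|\le t_*$ by Theorem~\ref{thm:F}. The third is arbitrarily small for large
$E$, because the bound on $\|\hat F\|$ does not involve $E$. So for every
limit measure of $\Psi(t)$ we have $\Delta(\lambda;u)=\Delta(\lambda;u_0)$
almost surely. This holds simultaneously for all rational $\lambda$, and by
analyticity for all $\lambda$.
\end{proof}

The theorem applies in particular to two engineered solitons sent toward each
other in a box, the geometry studied in Ref.~\cite{MDCC}. Before $t_*$ they can
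collide $o(M^2)$ times. A typical run still shows a field with all the initial
bands and gaps. No soliton parameter has changed and no energy has been
transferred to sound, which is the meaning of elasticity in a finite system.
The theorem does not fix the positions of the solitons, so the mean density is
free to blur.

For a standing soliton we can identify $\Iso(u_0)$ completely. We use two
standard facts about Eq.~(\ref{ZSeq})~\cite{GK}. At an edge of an open gap,
the monodromy matrix is a nontrivial Jordan block. The set of periodic $L^2$
potentials with a given discriminant is homeomorphic to a product of circles,
one for each open gap.

\begin{corollary}\label{cor}
Let $u_0$ be a real stationary GP state in the box, such as the state with one
central notch. If $\Psi(0)$ is condensed into $u_0$ and $t_*/M^4\to0$, then
$\langle u_0|\gamma_1(t)|u_0\rangle\to1$ uniformly for $|t|\le t_*$.
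\end{corollary}

\begin{proof}
The odd periodic extension of $a=\ell u_0$ solves $-a''+2a^3=\omega a$. The
traceless matrix
\[
B=2\lambda a\,\sigma_1+a'\sigma_2+i\big(a^2+2\lambda^2-\omega/2\big)\sigma_3
\]
then obeys $B'=[i\lambda\sigma_3+a\sigma_1,B]$. So $B(0)$ commutes with the
monodromy matrix, and at an edge of an open gap this forces $\det B(0)=0$. The
determinant is a quartic polynomial in $\lambda$, so at most two gaps are open.

The potentials of period 2 with this discriminant thus form a torus of
dimension at most two. It contains the compact surface
$\{e^{i\theta}u_0(x-x_0)\}$, and by invariance of domain it equals this
surface. An odd member vanishes at $x=0$, which for solutions of the stationary
equation implies $u_0(x-x_0)=\pm u_0(x)$. Hence
$\Iso(u_0)=\{e^{i\theta}u_0\}$, and Theorem~\ref{thm:iso} applies.
\end{proof}

Energy conservation alone does not give this result, since the soliton has a
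Bogoliubov mode of negative energy~\cite{MDCC}. In the classical GP equation
its stability likewise rests on higher conserved quantities~\cite{GP}.

\section{Black Soliton on a Ring}\label{sec:ring}

On a continuum ring, dark solitons are the states of lowest energy at fixed
momentum~\cite{Yrast}. The lattice conserves the momentum per atom only modulo
$2\pi/\nu$. We now show how much protection this leaves.

Let $w_*$ be the normalized positive minimizer of $\cE$ with $w(0)=w(1)=0$,
extended by $w_*(x+1)=-w_*(x)$. It is a Jacobi sn function. The black soliton
on the ring is $u_*=e^{i\pi x}w_*$. Its momentum
$p(u)=\mathrm{Im}\int_0^1\bar uu'$ equals $\pi$. Let
\[
\mathcal B=\big\{e^{i\theta}e^{\pm i\pi x}w_*(x-x_0)\big\}.
\]
Every member of $\mathcal B$ has the same notch, with zero density at its
center.

\begin{theorem}\label{thm:ring}
On the ring at fixed $\nu$, let $\Psi(0)$ be condensed into $u_*$ with
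$\langle\cH\rangle\to\cE(u_*)$, as holds for the product state. Then the gas
is confined to $\mathcal B$
\begin{enumerate}
\item[(a)] for all times, if $1/\nu$ is an integer;
\item[(b)] up to any time $t_*\ge1$ with $\ln t_*=o(N)$, for every $\nu$.
\end{enumerate}
\end{theorem}

We need an auxiliary classical fact. Its local version is due to Gallay and
Haragus~\cite{GH}, and the global version was observed numerically in
Ref.~\cite{GLT}. We include a proof to keep the argument self-contained.

\begin{lemma}\label{lem:sn}
If $u$ is periodic and normalized and $p(u)$ is an odd multiple of $\pi$, then
$\cE(u)\ge\cE(u_*)$, with equality only for $u\in\mathcal B$.
\end{lemma}

\begin{proof}
The function $w=e^{-ipx}u$ is antiperiodic with $p(w)=0$, and
$\cE(u)=p^2+\cE(w)$. Among such $w$ a minimizer exists by weak compactness in
$H^1$. If it vanishes at $x_0$, then $|w(x+x_0)|$ competes with $w_*$. It
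follows that $w=e^{i\theta}w_*(x-x_0)$, which gives the lemma.

Suppose instead that the minimizer $w=\sqrt\rho\,e^{i\varphi}$ has no zero.
Then $\int\varphi'$ is an odd multiple of $\pi$ and $\int\rho\varphi'=0$. With
$\alpha=\int\rho^{-1}-1$, the Cauchy-Schwarz inequality gives
\[
\pi^2\le\Big[\int(1-\rho)\varphi'\Big]^2\le\alpha\int\rho\varphi'^2 .
\]
For any positive nonconstant $\rho$, equality is attained by
$\varphi'=c(\rho^{-1}-1)$ with $c=\pi/\alpha$. So $a=\sqrt\rho$ minimizes
$\cE(a)+\pi^2/\alpha$ among positive, nonconstant, normalized periodic
functions. Its least period is 1: if it were $1/n$, then $a(x/n)$ would lower
the gradient term and leave the rest unchanged.

The Euler-Lagrange equation $-a''+2\ell^2a^3+c^2a^{-3}=\omega a$ integrates to
\[
\rho'^2=4\ell^2(\rho-\rho_1)(\rho_2-\rho)(\rho_3-\rho),\qquad
c^2=\ell^2\rho_1\rho_2\rho_3,\qquad 0<\rho_1<1<\rho_2<\rho_3 .
\]
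Changing variables from $x$ to $\rho$ gives
$c\int_0^1f(\rho)\,dx=\int_{\rho_1}^{\rho_2}fg\,dm$, where
\[
g=(1-\rho/\rho_3)^{-1/2},\qquad
dm=\frac{\sqrt{\rho_1\rho_2}\,d\rho}{\sqrt{(\rho-\rho_1)(\rho_2-\rho)}},\qquad
\int\frac{dm}{\rho}=\pi .
\]
Since $(g-1)/\rho=g^2/[\rho_3(g+1)]<g$, the choice $f=\rho^{-1}-1$ yields
$c\alpha=\pi+\int[(g-1)/\rho-g]\,dm<\pi$. This contradicts $c=\pi/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Let $\mu$ be a limit measure of $\Psi(t)$. Lemma~\ref{lem:dF} and energy
conservation give $\int\cE\,d\mu\le\cE(u_*)$. By Lemma~\ref{lem:sn}, it is
enough to show that $p(u)$ is almost surely an odd multiple of $\pi$.

Let $n_k$ be the occupation of the plane wave $e^{ikj/M}$, where
$k\in2\pi\mathbb Z$ and $-\pi M<k\le\pi M$. Let $P=\sum_kkn_k$, and let $P_<$
be the part of this sum with $|k|\le k_0$. Since
$4M^2\sin^2(k/2M)\ge k^2/3$,
\begin{equation}
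|P-P_<|\le3N\cK/k_0 .
\label{tail}
\end{equation}
The observable $P_</N$ is a bounded one-body average. Letting $M\to\infty$ and
then $k_0\to\infty$ shows that $P/N$ converges in law to $p(u)$.

(a) The lattice translation $e^{iP/M}=e^{i\nu P/N}$ commutes with $H$. Hence
$\int e^{i\nu p(u)}d\mu=e^{i\nu\pi}$, whatever times are chosen. This forces
$p(u)\in\pi+(2\pi/\nu)\mathbb Z$ almost surely. If $1/\nu$ is an integer, all
these values are odd multiples of $\pi$.

(b) We show that umklapp processes must pass through an energetically
forbidden region, using an estimate of Agmon type~\cite{Agmon}. In the basis
of the $n_k$, let $\tilde P$ be the point of $P+2\pi M\mathbb Z$ nearest to
$P_<$, taking the smaller one in case of a tie. Put $d=|\tilde P-P_<|$. The
operator $K$ is diagonal in this basis. The interaction preserves the set
$P+2\pi M\mathbb Z$ and changes $P_<$ by at most $4k_0$. So it changes $d$ by
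at most $4k_0$, and for large $M$ it changes $\tilde P$ only between states
with $d\ge2M$.

Let $\Theta_n$ project onto $d\ge M+4k_0n$. On the range of $\Theta_0$,
Eq.~(\ref{tail}) gives $\cK\ge k_0/(3\nu)$. Equation~(\ref{sob}) gives
$\cV\le\ell^2(1+\eta^{-1}+\eta\cK)$, and we take $\eta=1/(8\ell^2)$. Fix $E$.
For large enough $k_0$ we then have $E\le\cK/8$ and $0\le\cV\le\cK/4$ as
quadratic forms on that range. Put $a_n=\|\cK^{1/2}\Theta_n\Pi_E\|$. For a
unit vector $\Phi$ in the range of $\Pi_E$,
\[
\|\cK^{1/2}\Theta_{n+1}\Phi\|^2
=\langle\Theta_{n+1}\Phi,\Theta_{n+1}\cH\Phi\rangle
-\langle\Theta_{n+1}\Phi,\cV\Theta_n\Phi\rangle
\le\tfrac18a_{n+1}^2+\tfrac14a_{n+1}a_n .
\]
Thus $a_{n+1}\le a_n/2$, and $a_0\le\sqrt E$. Take
$n=\lfloor M/(4k_0)\rfloor$ and use $\|V\|\le\epsilon N^2=\ell^2\nu$. For real
$\xi$ we obtain
\[
\big\|[H,e^{i\xi\tilde P/N}]\,\Pi_E\big\|\le C\,2^{-M/(4k_0)}.
\]
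When $\ln t_*=o(N)$, the expectation of $e^{i\xi\tilde P/N}$ in $\Psi(t)$
therefore changes by $o(1)+O(E^{-1/2})$ for $|t|\le t_*$. By Eq.~(\ref{tail})
and Markov's inequality, $\tilde P\ne P$ has probability $O(1/k_0)$ at every
time. Letting $M$, $k_0$, and $E$ tend to infinity in this order gives
$\int e^{i\xi p(u)}d\mu=e^{i\xi\pi}$ for all $\xi$. Hence $p(u)=\pi$ almost
surely.
\end{proof}

The condition in (a) reflects the energetics. If $1/\nu$ is not an integer,
then $p=\pi+2\pi/\nu$ has the same crystal momentum as $u_*$ but is not an odd
multiple of $\pi$. On a long ring it can be carried by a gray soliton whose
phase step $\varphi$ obeys $\varphi-\sin\varphi=p$ modulo $2\pi$. The energy
of that soliton~\cite{Tsuzuki} is
$\cE=\ell^2+\frac83\ell\sin^3(\varphi/2)+o(\ell)$, which lies below
$\cE(u_*)$. The conservation laws then no longer forbid decay, although we do
not prove that it occurs.

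Theorem~\ref{thm:ring} also determines the pair correlation function. After
coarse graining and division by $\nu^2$, it tends to
$\int w_*^2(x-x_0)\,w_*^2(y-x_0)\,d\mu$. This has no zero once $x_0$ is spread
over an interval, as pointed out in Ref.~\cite{Comment}. Its integral over $x$
at fixed $x-y$, however, does not depend on $\mu$. That integral is constant
throughout the survival time, whereas it would flatten if the notch filled in
each run.

\section{Conclusions}\label{sec:end}

We have proved that the weakly interacting BHH conserves the scattering
spectrum of a condensate, run by run, for
\[
t\ll\frac{\hbar M^4}{J}=4\ell^4\,\frac{\hbar J}{(\nu U)^2},
\]
in a box or on a ring and uniformly in the filling $\nu\ge\nu_0$. Within this
window, in the limit~(\ref{limit}), the single-shot decay and the inelasticity
inferred in Refs.~\cite{MDCC,MC} do not occur. Any filling of the mean density
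is an average over fields that all contain the original solitons. This
establishes the picture of Refs.~\cite{Comment,MR,DS} in that limit and
extends it to collisions and to much longer times. On a ring at unit filling,
the black soliton is protected for all times.

Our constants grow at least exponentially with $\ell$. The theorems therefore
give no numerical bound at the parameters of Ref.~\cite{MDCC}, where $M=N=30$
and $\nu U/J=0.35$, so that $\ell\approx12.5$ and a soliton width contains
fewer than three atoms. True decay at such couplings is not excluded. For the
same reason Corollary~\ref{cor} does not conflict with the filling observed
there. The walls pin the soliton with a force that is exponentially weak in
$\ell$, and we take $N\to\infty$ first.

Three problems remain. The first is to make the estimates uniform in $\ell$,
perhaps by working with the logarithm of the transfer matrix. The second is to
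find the distribution of the field on $\Iso(u_0)$, which would describe the
blurring itself. The third is to determine when solitons in a box actually
decay, since $\hbar M^4/J$ is only a lower bound on that time scale.

\end{document}
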